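\documentclass[12pt,oneside,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Cohom}{H}
\newcommand{\kk}{\mathbf k}
\newcommand{\KK}{\mathbf K}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\Aff}{\mathbb A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem*{maintheorem*}{Main Theorem}
\theoremstyle{definition}
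\newtheorem{definition}[equation]{Definition}
\newtheorem{question}[equation]{Question}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{notation}[equation]{Notation}

\title[Inseparable linearization in the plane Cremona group]{Inseparable linearization of finite subgroups of the plane Cremona group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every odd characteristic, we construct birationally superrigid finite subgroups of the plane Cremona group that become linear after a purely inseparable change of variables. We prove a Noether--Fano inequality for inseparable maps, which shows that our changes of variables have the least possible degree in characteristic at least $11$.
\end{abstract}

\maketitle
\tableofcontents

\section{Inseparable linearization: an example and earlier work}\label{sec:intro}

\subsection{A first example}
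Let $\kk$ be an algebraically closed field of characteristic $p\equiv 3\pmod 4$, and let $i\in\kk$ be a square root of $-1$. The birational maps
\[
(x,t)\mapsto (x+1,t),\qquad (x,t)\mapsto\Bigl(-x,\ i\,\frac{x^p-x}{t}\Bigr)
\]
generate a binary dihedral group of order $4p$ in the plane Cremona group $\Cr_2(\kk)$. For $p\geqslant 11$ this group is birationally superrigid, so no birational change of variables makes it linear. However, the substitution
\[
x=s+\eta^2,\qquad t=\eta^p-\eta+u,\qquad\text{where}\quad \eta=\frac{u^2+s^p-s}{2u},
\]
intertwines the two generators with the linear maps
\[
(s,u)\mapsto(s+1,u),\qquad (s,u)\mapsto(-s,-iu).
\]
This substitution is purely inseparable of degree $p$. In particular, it restricts to a homeomorphism between dense open subsets of the plane. We study how much of birational rigidity survives under maps of this kind.

\subsection{Linearization and stable linearization}
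In characteristic zero, A.~Pinardin, A.~Sarikyan and E.~Yasinsky \cite{PSY}, building on \cite{DI}, determined all finite subgroups of $\Cr_2$ that are conjugate to subgroups of $\PGL_3$. Conic bundles with at least eight singular fibres are excluded from their list by the superrigidity theorem of V.~Iskovskikh; see \cite{Isk96}.

It is much harder to decide whether such conic bundles become linear under a coarser equivalence relation. The best known relation of this type is stable conjugacy. F.~Bogomolov and Yu.~Prokhorov \cite{BP} showed that a stably linearizable $G$-surface $S$ is \emph{$\Cohom^1$-trivial}, that is, $\Cohom^1(H,\Pic(S))=0$ for all subgroups $H\subset G$. Prokhorov \cite{Pro} then classified the $\Cohom^1$-trivial actions in characteristic zero. They include a quartic del Pezzo surface and an infinite series of conic bundles with binary dihedral symmetry.

Yu.~Tschinkel and Zh.~Zhang \cite{TZ} stably linearized the quartic by the universal torsor method of \cite{BCSS}. Their theorem reaches conic bundles with five singular fibres. From six singular fibres on, universal torsors need not even be retract rational, by work of F.~Scavia, Tschinkel and Zhang \cite{STZ}.

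\subsection{Inseparable maps}
In characteristic $p>0$ there is a second natural way to weaken conjugacy. Instead of adjoining new variables, one adjoins $p$-th roots of the old ones. This embeds $\Cr_2(\kk)$ in the \emph{perfect Cremona group}
\[
\Cr_2^{\rm perf}(\kk)=\Aut_\kk\,\kk\bigl(s^{1/p^\infty},u^{1/p^\infty}\bigr).
\]

\begin{question}\label{q:main}
Can a birationally superrigid finite subgroup of $\Cr_2(\kk)$ be conjugate in $\Cr_2^{\rm perf}(\kk)$ to a subgroup of $\PGL_3(\kk)$?
\end{question}

Inseparable maps from the plane to irrational surfaces go back to O.~Zariski \cite{Zar} and T.~Shioda \cite{Shi}. In Question~\ref{q:main} both surfaces are rational, and the obstruction lies in the group action. For a conic bundle it comes from the elements that exchange the two components of a singular fibre. If $p=2$, pulling back by the Frobenius map of the base removes these fibres (Remark~\ref{rem:hyp}). If $p$ is odd, it removes none of them (Lemma~\ref{lem:base}). One might therefore expect rigidity to persist for odd $p$. We show that it persists as long as the degree of the map is small compared with the number of singular fibres, and that it can fail beyond this range.

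\subsection{Rigidity and its failure}
The terminology is recalled in Section~\ref{sec:surfaces}.

\begin{maintheorem*}
Let $\kk$ be an algebraically closed field of odd characteristic $p$.
\begin{enumerate}
\item Let $S\to\PP^1$ be a $G$-conic bundle with $r$ singular fibres. Let $\varphi\colon T\dashrightarrow S$ be a purely inseparable $G$-map of degree $m$ from a $G$-Mori fibre space. If $r>8m$, then $T$ is a $G$-conic bundle and $\varphi$ sends its general fibres to fibres.
\item Let $q\geqslant 9$ be a power of $p$. The group $G_q=\FF_q\rtimes\mu_{2(q-1)}$ acts on a conic bundle $S_q$ with $q+1$ singular fibres, given by
\[
y^2-z^2=x^q-x.
\]
This action is birationally superrigid, hence not linearizable. Nevertheless, there is a purely inseparable $G_q$-map $\PP^2\dashrightarrow S_q$ of degree $q$, where $G_q$ acts linearly on $\PP^2$.
\item The least degree of a purely inseparable $G_q$-map $\PP^2\dashrightarrow S_q$, taken over all embeddings $G_q\subset\PGL_3(\kk)$, is as follows.
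\begin{center}
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|}
\hline
Characteristic & $K_{S_q}^2$ & Least degree\\ \hline
$p\geqslant 11$ & $7-q$ & $q$\\ \hline
$p\in\{3,5,7\}$ & $7-q$ & $q$ or $q/p$\\ \hline
\end{tabular}
\end{center}
\end{enumerate}
\end{maintheorem*}

Thus Question~\ref{q:main} has a positive answer in every odd characteristic, and the degrees needed to linearize are unbounded for each fixed $p$. The examples have $r=m+1$, so the threshold in~(1) is optimal up to the factor $8$. For $m=1$, part~(1) is Iskovskikh's theorem in the range $r>8$, and our proof extends his Noether--Fano computation.

The same arguments apply to Galois actions. They give birationally superrigid surfaces over $\FF_p(t)$, of arbitrarily negative degree, that are rational up to a purely inseparable map defined over $\FF_p(t)$; see Corollary~\ref{cor:arith}.

These results do not settle the stable linearization problem, which motivated this work. We do not decide whether Prokhorov's conic bundles with more than five singular fibres are stably linearizable, nor whether the surfaces $S_q$ are. We also do not classify all inseparably linearizable subgroups.

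\medskip
Section~\ref{sec:surfaces} fixes conventions and states the one result on foliations that we use. Section~\ref{sec:NF} proves part~(1). Section~\ref{sec:AS} constructs the surfaces and the groups. Section~\ref{sec:lin} linearizes them and completes the proof of the Main Theorem.

\section{$G$-surfaces and inseparable maps}\label{sec:surfaces}

From now on, $\kk$ is algebraically closed of odd characteristic $p$.

\subsection{$G$-Mori fibre spaces}
Following Manin and Iskovskikh \cite{Isk79}, we treat two situations at once. A \emph{$G$-surface} is a smooth projective rational surface $S$ over $\kk$ with one of the following structures:
\begin{enumerate}
\item[(i)] a faithful action of a finite group $G$ by $\kk$-automorphisms;
\item[(ii)] a model over a perfect field $\KK$ with algebraic closure $\kk$, in which case $G=\Gal(\kk/\KK)$.
\end{enumerate}
A \emph{$G$-map} is a rational map commuting with $G$.

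A \emph{conic bundle} is a morphism $\pi\colon S\to\PP^1$ each of whose fibres is a smooth rational curve or a union of two $(-1)$-curves meeting transversally at one point. If there are $r$ singular fibres, then $K_S^2=8-r$. We call $\pi$ a \emph{$G$-conic bundle} if it is equivariant and $\rk\Pic(S)^G=2$. The rank condition holds if and only if the two components of each singular fibre are exchanged by some element of $G$. In that case $\Pic(S)^G\otimes\QQ$ is spanned by $K_S$ and the class $F$ of a fibre.

A \emph{$G$-del Pezzo surface} is a $G$-surface with $-K_S$ ample and $\rk\Pic(S)^G=1$. The \emph{$G$-Mori fibre spaces} are the $G$-del Pezzo surfaces and the $G$-conic bundles. A $G$-conic bundle $S$ is \emph{birationally superrigid} if, for every birational $G$-map $T\dashrightarrow S$ from a $G$-Mori fibre space, $T$ is a $G$-conic bundle and the map sends general fibres to fibres.

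\subsection{Inseparable maps}
A dominant rational map of surfaces $\varphi\colon T\dashrightarrow S$ is \emph{purely inseparable of degree $m$} if the extension $\kk(T)/\kk(S)$ is so. Then $m$ is a power of $p$. We allow $m=1$.

\begin{definition}
An \emph{inseparable linearization} of a finite group $G$ acting on $S$ is a purely inseparable $G$-map $\PP^2\dashrightarrow S$, for some embedding $G\subset\PGL_3(\kk)$.
\end{definition}

\begin{remark}
Such a map exists if and only if the corresponding subgroup of $\Cr_2(\kk)$ is conjugate in $\Cr_2^{\rm perf}(\kk)$ to a linear one. Indeed, a purely inseparable map identifies the perfect closures of the two function fields. Conversely, an equivariant identification of the perfect closures places $\kk(S)$ inside $\kk(\PP^2)^{1/p^n}$ for some $n$. The latter is again the function field of a plane with a linear action.
\end{remark}

We need the canonical bundle formula of A.~Rudakov and I.~Shafarevich.

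\begin{proposition}[{\cite{RS}, \cite{Eke}}]\label{prop:RS}
Let $\psi\colon U\to U'$ be a finite purely inseparable morphism of degree $p$ between smooth surfaces. Then $\cF=\ker(d\psi)$ is a line subbundle of the tangent bundle $\cT_U$, and
\[
\psi^*K_{U'}\sim K_U-(p-1)\,c_1(\cF).
\]
\end{proposition}

\section{A Noether--Fano inequality for inseparable maps}\label{sec:NF}

This section proves part~(1) of the Main Theorem, in both situations (i) and (ii).

\begin{theorem}\label{thm:rigid}
Let $\pi\colon S\to\PP^1$ be a $G$-conic bundle with $r$ singular fibres, let $T$ be a $G$-Mori fibre space, and let $\varphi\colon T\dashrightarrow S$ be a purely inseparable $G$-map of degree $m$. If $r>8m$, then $T$ is a $G$-conic bundle and $\pi\circ\varphi$ is constant on its general fibre.
\end{theorem}

\begin{notation}
Let $x$ be a coordinate on the base of $\pi$, and put $L=\kk(T)$, so that $\kk(x)\subset\kk(S)\subset L$. Let $\Phi\in\Pic(T)$ be the class of the pencil without fixed components that defines $\pi\circ\varphi$. Set
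\[
W_S=K_S+2F,\qquad W_T=K_T+2\Phi.
\]
For a birational morphism $\rho\colon\widetilde S\to S$ from a smooth projective surface, set $W_{\widetilde S}=K_{\widetilde S}+2\rho^*F$. Note that $W_S^2=-r$ and $W_S\cdot F=-2$.
\end{notation}

\subsection{Inseparability along the base}

\begin{lemma}\label{lem:base}
Suppose that $x=x_1^p$ with $x_1\in L$. Then $\kk(S)(x_1)$ is the function field of a $G$-conic bundle $S_1$ over the $x_1$-line with exactly $r$ singular fibres. The induced $G$-map $T\dashrightarrow S_1$ is purely inseparable of degree $m/p$.
\end{lemma}

\begin{proof}
The field $\kk(x_1)=\kk(x)^{1/p}$ is $G$-stable, so $G$ acts on the pull-back $S'$ of $S$ to the $x_1$-line. The generic fibre of $\pi$ is smooth and geometrically connected. Hence $S'$ is integral of degree $p$ over $S$, with function field $\kk(S)(x_1)$.

The surface $S'$ is smooth except above the nodes of the singular fibres. In formal coordinates centred at a node, $\pi$ is given by $x=uv$. Thus $S'$ is given there by $uv=x_1^p$, which is a singularity of type $\mathrm A_{p-1}$. On the minimal resolution of $S'$, each of the $r$ singular fibres becomes a reduced chain of $p+1$ rational curves, and the remaining fibres are smooth.

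Let $g\in G$ exchange the components of a singular fibre of $\pi$. Then $g$ reverses the corresponding chain. As $p+1$ is even, $g$ preserves no component of the chain. Run the $G$-minimal model program over the $x_1$-line, and let $S_1$ be the resulting $G$-conic bundle. The components of the chain that survive on $S_1$ are still permuted by $g$ without fixed elements, so there are at least two of them. Therefore $S_1$ has exactly $r$ singular fibres.
\end{proof}

\subsection{Inseparability along the fibres}

The next lemma replaces the ramification formula.

\begin{lemma}\label{lem:fibres}
Suppose that $x\notin L^p$. Then there are an open subset $U\subset T$ with finite complement, a birational morphism $\rho\colon\widetilde S\to S$ from a smooth projective surface, and a morphism $\Psi\colon U\to\widetilde S$ with $\rho\circ\Psi=\varphi$, such that:
\begin{enumerate}
\item $\Psi$ is finite, flat and purely inseparable of degree $m$ onto an open subset of $\widetilde S$;
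\item the class $mW_T|_U-\Psi^*W_{\widetilde S}$ is effective.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=p^e$ and put $L_j=L^{p^j}(x)$. Since $\kk$ is perfect, $[L:L^{p^j}]=p^{2j}$. Since $x\notin L^p$, the element $x$ has degree $p^j$ over $L^{p^j}$. Hence $[L:L_j]=p^j$. The field $\kk(S)$ contains both $L^m$ and $x$, so comparing degrees gives $\kk(S)=L_e$.

Let $T_j$ be the normal projective surface with the same underlying space as $T$ and with structure sheaf $\cO_T\cap L_j$. We obtain finite purely inseparable morphisms of degree $p$
\[
T=T_0\longrightarrow T_1\longrightarrow\dots\longrightarrow T_e,
\]
all of which are homeomorphisms. Remove from the common underlying space the singular points of all the $T_j$ and the indeterminacy points of the birational map $T_e\dashrightarrow S$. These form a finite set. What remains is a chain of finite morphisms of smooth surfaces $\psi_j\colon U_j\to U_{j+1}$, and such morphisms are flat. Let $\widetilde S$ be a resolution of $T_e$ and of the map $T_e\dashrightarrow S$ which is an isomorphism over $U_e$. Then $U=U_0$ and $\Psi=\psi_{e-1}\circ\dots\circ\psi_0$ satisfy~(1).

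The function $x$ defines morphisms $f_j\colon U_j\to\PP^1$ with $f_j=f_{j+1}\circ\psi_j$. Put $W_j=K_{U_j}-f_j^*K_{\PP^1}$ and $\cF_j=\ker(d\psi_j)$. The differential $df_j$ vanishes on $\cF_j$. It is not identically zero, because $x$ is not a $p$-th power in $L_j\subset L$. So it induces a non-zero homomorphism of line bundles
\[
\cT_{U_j}/\cF_j\longrightarrow f_j^*\cT_{\PP^1}.
\]
Its zero divisor $R_j$ is effective, of class $W_j+c_1(\cF_j)$. By Proposition~\ref{prop:RS},
\[
\psi_j^*W_{j+1}\sim W_j-(p-1)\,c_1(\cF_j)\sim pW_j-(p-1)R_j.
\]
Since $W_0=W_T|_U$ and $W_e=W_{\widetilde S}|_{U_e}$, composing these relations proves~(2).
\end{proof}

\subsection{The inequality}

The singular fibres enter through the following classical computation.

\begin{lemma}\label{lem:numerical}
Let $\rho\colon\widetilde S\to S$ be a birational morphism from a smooth projective surface. Let $\Gamma$ be a nef divisor on $\widetilde S$ such that the class of $\rho_*\Gamma$ is $G$-invariant, and put $d=\Gamma\cdot\rho^*F$. Then
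\[
\Gamma^2+d\,(W_{\widetilde S}\cdot\Gamma)\geqslant \frac{rd^2}{4}.
\]
\end{lemma}

\begin{proof}
Put $D=\rho_*\Gamma$. By invariance, $D\equiv -aW_S+bF$ with $a,b\in\QQ$, and $d=2a$. Then $D^2=-a^2r+4ab$ and $W_S\cdot D=ar-2b$. Hence
\[
D^2+d\,(W_S\cdot D)=a^2r=rd^2/4.
\]
Factor $\rho$ into blow-ups of points, and let $E_j\subset\widetilde S$ be the total transforms of the exceptional curves. Then
\[
\Gamma\equiv\rho^*D-\sum\nu_jE_j,\qquad W_{\widetilde S}=\rho^*W_S+\sum E_j,\qquad \nu_j=\Gamma\cdot E_j.
\]
The divisor $E_j$ is effective. So is $\rho^*F_j-E_j$, where $F_j$ is the fibre through the point $\rho(E_j)$. As $\Gamma$ is nef, $0\leqslant\nu_j\leqslant d$. Consequently
\[
\Gamma^2+d\,(W_{\widetilde S}\cdot\Gamma)=\frac{rd^2}{4}+\sum\nu_j(d-\nu_j)\geqslant\frac{rd^2}{4}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If $x\in L^p$, replace $S$ by the conic bundle $S_1$ of Lemma~\ref{lem:base}. This keeps $r$, decreases $m$, and does not change the curves on which $\pi\circ\varphi$ is constant. After finitely many steps we may assume that $x\notin L^p$. Take $U$, $\rho$ and $\Psi$ as in Lemma~\ref{lem:fibres}.

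If $T$ is a $G$-conic bundle, let $\ell$ be its general fibre. If $T$ is a $G$-del Pezzo surface, let $\ell$ be a general member of a very ample system $|-nK_T|$. In both cases $\ell$ is an irreducible complete curve contained in $U$, its class is $G$-invariant, and $\ell^2\geqslant 0$. Put
\[
\Gamma=\Psi_*\ell,\qquad d=\Phi\cdot\ell=\Gamma\cdot\rho^*F.
\]
By Lemma~\ref{lem:fibres}(1), we have $\Psi^*\Gamma=m\ell$. The projection formula then gives
\begin{equation}\label{eq:square}
\Gamma^2=m\ell^2.
\end{equation}
Thus $\Gamma$ has irreducible support and non-negative square, so it is nef. Every effective divisor on $U$ has non-negative degree on $\ell$, so Lemma~\ref{lem:fibres}(2) gives
\begin{equation}\label{eq:canonical}
W_{\widetilde S}\cdot\Gamma\leqslant m\,(W_T\cdot\ell)=m\,(K_T\cdot\ell+2d).
\end{equation}

Choose a $G$-equivariant resolution $T\xleftarrow{\ \sigma\ }\widehat T\xrightarrow{\ \tau\ }S$ of $\varphi$. The general curve $\ell$ avoids the points blown up by $\sigma$. Hence $\rho_*\Gamma=\tau_*\sigma^*\ell$, and this class is $G$-invariant. Combining Lemma~\ref{lem:numerical} with \eqref{eq:square} and \eqref{eq:canonical}, we obtain
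\begin{equation}\label{eq:NF}
(r-8m)\,d^2\leqslant 4m\,\bigl(\ell^2+d\,(K_T\cdot\ell)\bigr).
\end{equation}

Suppose that $T$ is a $G$-del Pezzo surface. Then $d=n(-K_T\cdot\Phi)\geqslant n>0$, so the left-hand side of \eqref{eq:NF} is positive. The right-hand side equals $4mnK_T^2(n-d)\leqslant 0$, a contradiction.

Hence $T$ is a $G$-conic bundle, and the right-hand side equals $-8md$. This forces $d=0$, which means that $\pi\circ\varphi$ is constant on $\ell$.
\end{proof}

\begin{remark}\label{rem:hyp}
Neither inseparability nor the oddness of $p$ can be omitted. A conic bundle $y^2-xz^2=f(x)$ over $\KK$ acquires a section after the separable base change $x=s^2$, whatever the degree of $f$. If $p=2$, the chain in Lemma~\ref{lem:base} has three components. Its two ends can be contracted equivariantly, so $S_1$ has no singular fibres.
\end{remark}

\section{Artin--Schreier conic bundles}\label{sec:AS}

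Fix a power $q>1$ of $p$, and put $h=(q+1)/2$.

\subsection{The surfaces}
For $\alpha\in\kk^*$ and $c\in\kk$, let
\[
P(x)=x^q-\alpha x-c.
\]
This polynomial is separable, since $P'=-\alpha$. Define $S_{\alpha,c}$ by gluing the two surfaces in $\Aff^1\times\PP^2$ with equations
\begin{equation}\label{eq:charts}
y^2-\alpha z^2=P(x)\,w^2,\qquad
\bar y^2-\alpha\bar z^2=(\bar x-\alpha\bar x^q-c\bar x^{q+1})\,w^2,
\end{equation}
by means of $\bar x=1/x$, $\bar y=y/x^h$ and $\bar z=z/x^h$. Both coefficients of $w^2$ have only simple roots, so $S_{\alpha,c}$ is smooth. The coordinate $x$ makes it a conic bundle, whose singular fibres lie over the roots of $P$ and over $\infty$. Thus
\[
r=q+1,\qquad K_{S_{\alpha,c}}^2=7-q.
\]
The components of a singular fibre are given by $y=\pm\sqrt\alpha\,z$, or by $\bar y=\pm\sqrt\alpha\,\bar z$ at infinity. We write $S_q=S_{1,0}$, and we use the affine chart $w=1$ when convenient.

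\subsection{The groups}
Let $\mu_{2(q-1)}\subset\kk^*$ be the group of $2(q-1)$-th roots of unity. For $\lambda\in\mu_{2(q-1)}$, put $\chi(\lambda)=\lambda^{q-1}\in\{\pm1\}$. Since $q$ is odd,
\begin{equation}\label{eq:lambda}
\lambda^{2q}=\lambda^2\in\FF_q^*,\qquad \lambda^{2-q}=\lambda^q=\chi(\lambda)\lambda,\qquad \lambda^{q^2}=\lambda.
\end{equation}
Let $G_q=\FF_q\rtimes\mu_{2(q-1)}$, with multiplication $(\theta,\lambda)(\theta',\lambda')=(\theta+\lambda^2\theta',\lambda\lambda')$. We regard $\chi$ as a character of $G_q$.

\begin{lemma}\label{lem:action}
The formula
\begin{equation}\label{eq:action}
(\theta,\lambda)\colon(x,y,z)\mapsto(\lambda^2x+\theta,\ \lambda y,\ \lambda^qz)
\end{equation}
defines a faithful regular action of $G_q$ on $S_q$, which makes $S_q$ a $G_q$-conic bundle.
\end{lemma}

\begin{proof}
By \eqref{eq:lambda}, both $y^2-z^2$ and $x^q-x$ are multiplied by $\lambda^2$. So we get a faithful action on the first chart of \eqref{eq:charts}. In the second chart it reads
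\[
(\bar x,\bar y,\bar z)\mapsto\Bigl(\frac{\bar x}{\lambda^2+\theta\bar x},\ \frac{\lambda\bar y}{(\lambda^2+\theta\bar x)^h},\ \frac{\lambda^q\bar z}{(\lambda^2+\theta\bar x)^h}\Bigr),
\]
which is regular along the fibre $\bar x=0$.

If $\lambda$ generates $\mu_{2(q-1)}$, then $\chi(\lambda)=-1$. So $(0,\lambda)$ exchanges the components of the fibre over $0$, and also those of the fibre over $\infty$. The other singular fibres are translates of the fibre over $0$. Hence $\rk\Pic(S_q)^{G_q}=2$.
\end{proof}

The next statement is not needed for the Main Theorem. It shows that the surfaces $S_q$ are analogues in characteristic $p$ of the conic bundles in \cite{Pro}.

\begin{proposition}
The $G_q$-surface $S_q$ is $\Cohom^1$-trivial.
\end{proposition}

\begin{proof}
By restriction to Sylow subgroups, it suffices to show that $\Pic(S_q)$ is a permutation module for every subgroup $H\subset G_q$ of prime power order. This holds once $S_q$ has a birational $H$-morphism to a Hirzebruch surface.

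If $\chi|_H$ is trivial, contract the component $y=z$, or $\bar y=\bar z$, in each singular fibre.

Otherwise $H$ is a $2$-group. It then fixes a point of $\FF_q$, so up to conjugation $H\subset\mu_{2(q-1)}$. The stabilizer in $H$ of a point of $\FF_q^*$ lies in $\{\pm1\}\subset\ker\chi$. We can therefore contract, equivariantly, one component in each of the $q-1$ fibres over $\FF_q^*$.

The curve $w=0$ consists of two disjoint sections $\Sigma_+$ and $\Sigma_-$, which are exchanged by $H$. They meet different components of every singular fibre of $S_q$, so they stay disjoint after the contraction. Two such sections have squares summing to minus the number of singular fibres, which is now $-2$. By symmetry both are $(-1)$-curves. Contracting them gives a rational surface of Picard rank two, as required.
\end{proof}

\section{Linearization of Artin--Schreier conic bundles}\label{sec:lin}

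\subsection{The parametrization}
Let $(s,u)$ be affine coordinates on $\PP^2$. Define
\begin{equation}\label{eq:param}
v=\frac{P(s)}{\alpha u},\qquad \eta=\frac{u+v}{2},\qquad
x=s+\eta^2,\qquad y=\eta^q,\qquad z=\frac{u-v}{2}.
\end{equation}

\begin{proposition}\label{prop:param}
The formulas \eqref{eq:param} define a purely inseparable map $\varphi\colon\PP^2\dashrightarrow S_{\alpha,c}$ of degree $q$. It is defined over $\FF_p(\alpha,c)$.
\end{proposition}

\begin{proof}
We have $\alpha(\eta^2-z^2)=\alpha uv=P(s)$. Since $P+c$ is additive,
\[
P(x)=P(s)+\eta^{2q}-\alpha\eta^2=\eta^{2q}-\alpha z^2=y^2-\alpha z^2.
\]
So $\varphi$ maps to $S_{\alpha,c}$. From $s=x-\eta^2$ and $u=\eta+z$ we get
\[
\kk(s,u)=\kk(x,y,z)(\eta),\qquad \eta^q=y.
\]
Hence $\varphi$ is dominant and purely inseparable. As $P'=-\alpha\neq0$, the projection $(y,z)$ from the affine surface $y^2-\alpha z^2=P(x)$ to $\Aff^2$ is \'etale. Thus $dy\neq0$, and $y$ is not a $p$-th power in $\kk(S_{\alpha,c})$. The degree of $\varphi$ is therefore $q$.
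\end{proof}

\begin{proposition}\label{prop:equiv}
Let $\alpha=1$ and $c=0$, and let $G_q$ act on $\PP^2$ by
\begin{equation}\label{eq:linear}
(\theta,\lambda)\colon(s,u)\mapsto(\lambda^2s+\theta,\ \lambda^qu).
\end{equation}
Then $\varphi\colon\PP^2\dashrightarrow S_q$ is an inseparable linearization.
\end{proposition}

\begin{proof}
The action \eqref{eq:linear} is linear and faithful. It multiplies $s^q-s$ by $\lambda^2$. By \eqref{eq:lambda}, it therefore multiplies $v$ by $\lambda^{2-q}=\lambda^q$. Thus $\eta$ and $z$ are both multiplied by $\lambda^q$. It follows that $y=\eta^q$ is multiplied by $\lambda^{q^2}=\lambda$, and that
\[
x\mapsto\lambda^2s+\theta+\lambda^{2q}\eta^2=\lambda^2x+\theta.
\]
This is the action \eqref{eq:action}.
\end{proof}

The example of Section~\ref{sec:intro} is the restriction of this construction to $\FF_p\rtimes\mu_4\subset G_p$, written in the coordinates $x$ and $t=y+z$.

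\begin{remark}
The formulas come from a product of curves. Let $C$ be the affine curve $y^2=x^q-x$. The affine part of $S_q$ is the quotient of $C\times C$ by the diagonal translation action of $\FF_q$. The map $\varphi$ is induced by the $q$-Frobenius on the first factor and the identity on the second. This partial Frobenius turns the weights $(\lambda^q,\lambda^q)$ into $(\lambda,\lambda^q)$. The first action preserves the lines $y=\pm z$, while the second exchanges them.

The ingredients are classical. Shioda \cite{Shi} extracts a $q$-th root of one variable to parametrize Fermat surfaces, and Shioda and T.~Katsura \cite{SK} study those surfaces as quotients of products of curves. Here the partial Frobenius is used to change a group action on a surface that is already rational.
\end{remark}

\subsection{Proof of the Main Theorem}

\begin{proof}
Part~(1) is Theorem~\ref{thm:rigid}.

Let $q\geqslant9$. By Lemma~\ref{lem:action}, $S_q$ is a $G_q$-conic bundle with $q+1>8$ singular fibres. Theorem~\ref{thm:rigid} with $m=1$ shows that it is birationally superrigid. A plane with a linear action is a $G_q$-del Pezzo surface, so the action on $S_q$ is not linearizable. Propositions~\ref{prop:param} and~\ref{prop:equiv} give an inseparable linearization of degree $q$. This proves~(2).

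Finally, let $m$ be the degree of any inseparable linearization of $S_q$. It is a power of $p$, and Theorem~\ref{thm:rigid} gives $8m\geqslant q+1$. Hence $q/m<8$. If $p\geqslant11$, this forces $m\geqslant q$. If $p\in\{3,5,7\}$, then $p^2>8$, and it forces $m\geqslant q/p$. This proves~(3).
\end{proof}

\subsection{Non-closed fields}

\begin{corollary}\label{cor:arith}
Let $\KK$ be a field of odd characteristic $p$, and let $q\geqslant9$ be a power of $p$. Let $\alpha,c\in\KK$ be such that $\alpha$ is not a square and $x^q-\alpha x-c$ is irreducible. Then the conic bundle
\[
X\colon\quad y^2-\alpha z^2=x^q-\alpha x-c
\]
is birationally superrigid over the perfect closure of $\KK$. In particular, it is not $\KK$-rational. There is a purely inseparable $\KK$-map $\PP^2\dashrightarrow X$ of degree $q$, and for $p\geqslant11$ there is none of smaller degree.
\end{corollary}

\begin{proof}
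The map is provided by Proposition~\ref{prop:param}. For the remaining assertions we may pass to the perfect closure of $\KK$. This preserves both hypotheses, because $p$ is odd and the polynomial is separable.

The singular fibres lie over two closed points, of degrees $q$ and $1$. These degrees are odd, so $\alpha$ is not a square in either residue field. The Galois group $G$ therefore exchanges the components of every singular fibre, and $X$ is a $G$-conic bundle. Now apply Theorem~\ref{thm:rigid} as in the proof of the Main Theorem.
\end{proof}

By Eisenstein's criterion, the hypotheses hold for $\KK=\FF_p(t)$ and $\alpha=c=t$, for every $q\geqslant 9$.

For $q=3$, the polynomial $x^3-\alpha x-c$ has discriminant $\alpha^3$. In this case the equation of $X$ is the characteristic $3$ version of the equation of the stably rational, non-rational surfaces of \cite{BCSS}. This suggests the following question, which we leave open.

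\begin{question}
Are the actions of $G_q$ on $S_q$ stably linearizable for $q\geqslant 9$?
\end{question}

\end{document}
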